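\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\ck}{\mathcal K}
\newcommand{\cpti}{\widetilde{\mathcal P}}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Obstructions for the stochastic Schr\"odinger product]{On the first-order obstructions for the 1d stochastic Schr\"odinger product}
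\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic Schr\"odinger equation, fractional noise, Bourgain spaces}

\begin{document}

\begin{abstract}
We give a short proof of Deya's restrictions on the first-order expansion for the equation
$$(\imath\partial_t-\partial_x^2)u=|u|^2+\dot B,\qquad t\in\R,\ x\in\T,$$
where $\dot B$ is white in space and fractional in time, with Hurst index $H$. The three divergences behind his threshold $H=\frac9{16}$ are all detected by pairing with one fixed test function of time.

The same argument covers space-time white noise. In the usual Bourgain scale, it also extends the excluded range from $H\le\frac7{12}$ to $H\le\frac58$, which is where the known wellposedness theory begins.
\end{abstract}

\maketitle

\section{Presentation of the problem}

This paper is about the limits of a classical method for solving the quadratic Schr\"odinger equation
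\begin{equation}\label{nls}
(\imath\partial_t-\partial_x^2)u=|u|^2+\dot B,\qquad u(0,\cdot)=0,\qquad t\in\R,\ x\in\T.
\end{equation}
The forcing is $\dot B(t,x)=\sum_{k\in\Z}\dot\beta^{(k)}_te^{\imath kx}$, where the $\dot\beta^{(k)}$ are independent, real, centered Gaussian noises. Their covariance is $|t-s|^{2H-2}$ if $H>\frac12$, and $\delta(t-s)$ if $H=\frac12$.

Schr\"odinger equations with a spatially regular noise can be solved in spaces of functions (see e.g.\ \cite{dBD}), whereas rougher noises call for renormalization \cite{FOW,DFT}. For \eqref{nls}, the rough regime is $H\le\frac34$. Deya, Fukuizumi and Thomann \cite{DFT} solved a renormalized version of the equation for $\frac58<H<\frac34$ by a first-order expansion. Deya \cite{Deya} then proved that this method breaks down when $H$ is close to $\frac12$. Obstructions of a related kind for other dispersive models are studied in \cite{OO,Liu,OT}.

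\begin{notation}
The following conventions are in force throughout.

\smallskip\noindent
$\bullet$ We fix $H\in[\frac12,\frac34)$ and set $a:=4H-2\in[0,1)$.

\smallskip\noindent
$\bullet$ We write $\jb\la:=(1+\la^2)^{1/2}$, $e_\theta(t):=e^{\imath\theta t}$ and $\widehat f(\la)=\mathcal Ff(\la):=\int e^{-\imath\la t}f(t)\,dt$. Sobolev norms in time are denoted by $\|f\|_s^2:=\int\jb\la^{2s}|\widehat f(\la)|^2d\la$. Peetre's inequality $\jb{\la+\theta}^s\lesssim\jb\theta^s\jb\la^{|s|}$ gives
\begin{equation}\label{peetre}
\|e_\theta f\|_s\lesssim\jb\theta^s\|f\|_{|s|},\qquad s,\theta\in\R.
\end{equation}

\noindent
$\bullet$ For $z=\sum_kz_k(t)e^{\imath kx}$, we use the Bourgain norm \cite{Bou93} and its additive variant,
$$\|z\|_{Z^{c,b}}^2:=\sum_k\jb k^{2c}\|z_k\|_b^2,\qquad\|z\|_{\Zt^{c,b}}^2:=\|z\|_{Z^{c,0}}^2+\|z\|_{Z^{0,b}}^2.$$

\noindent
$\bullet$ The cut-off $\chi:\R\to[0,1]$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. We set
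$$\ci f(t):=-\imath\chi(t)\int_0^t\chi(s)f(s)\,ds.$$

\noindent
$\bullet$ We fix a test function $\vp\in C_c^\infty((0,1))$ with $\vp\ge0$ and $\int\vp=1$.

\smallskip\noindent
$\bullet$ Implicit constants may depend on $H,\chi,\vp$ and on the exponents. They never depend on $n$, on the frequencies, or on the realization of the noise.
\end{notation}

\subsection{The first-order strategy and its three conditions}\label{subsec:strategy}

We recall the setting of \cite{Deya}. After conjugation by the free flow and localization in time, the linear solution has Fourier modes
\begin{equation}\label{psi}
\psi_k(t):=-\imath\chi(t)\int_0^t\chi(r)e^{-\imath k^2r}\,d\beta^{(k)}_r.
\end{equation}
These are independent centered Gaussian processes. For $n\ge1$, let $\psi^{(n)}_k:=\1_{\{\jb k\le2^n\}}\psi_k$. Following \cite{McKean,Bou96,DPD}, one writes the solution driven by the truncated noise as $e^{\imath t\partial_x^2}u=\psi^{(n)}+z$. For small times, the remainder solves
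$$z=\ci\cm\big(z+\psi^{(n)},z+\psi^{(n)}\big),\qquad\text{where}\quad\cm(v,w)_k:=\sum_le_{2kl}\,v_{k+l}\,\overline{w_l}.$$
The \emph{first-order strategy} seeks $z$ as a fixed point in $Z^{c,b}$ or $\Zt^{c,b}$, with $c\in[0,1)$ and $b\in(\frac12,1)$, by estimating each term of this product separately.

The term $\ci\cm(\psi^{(n)},\psi^{(n)})$ is renormalized by deleting the resonant interactions $kl=0$ and subtracting the expectation. The last step has no effect, because $\psi_{k+l}$ and $\psi_l$ are independent for $k\ne0$. The renormalized \emph{product tree} of \cite{Deya} is therefore
\begin{equation}\label{tree}
T^{(n)}_k:=\1_{\{k\ne0\}}\sum_{l\ne0}\ci\Big(e_{2kl}\,\psi^{(n)}_{k+l}\,\overline{\psi^{(n)}_l}\Big).
\end{equation}

The operator $z\mapsto\ci\cm(z,\psi^{(n)})$ is not renormalized. Its resonant and non-resonant parts are
$$(\cl^{\circ,(n)}z)_k:=\sum_{l:\,kl=0}\ci\Big(z_{k+l}\overline{\psi^{(n)}_l}\Big),\qquad(\cl^{\sharp,(n)}z)_k:=\sum_{l:\,kl\ne0}\ci\Big(e_{2kl}\,z_{k+l}\overline{\psi^{(n)}_l}\Big).$$
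By Fourier inversion, $\mathcal F(\cl^{\sharp,(n)}z)_k(\la)=\sum_m\int\ck_{km}(\la,\mu)\widehat{z_m}(\mu)\,d\mu$, with
$$\ck_{km}(\la,\mu):=\frac1{2\pi}\1_{\{k\ne0,\,m\ne k\}}\,\mathcal F\Big[\ci\Big(e_{2k(m-k)+\mu}\,\overline{\psi^{(n)}_{m-k}}\Big)\Big](\la).$$
This is the kernel of \cite{Deya}, up to a constant factor. Let $\rho_k(\la):=\jb k^{2c}+\jb\la^{2b}$ be the weight of $\Zt^{c,b}$, and set
\begin{gather*}
\Gamma_{mm'}(\mu,\mu'):=\sum_k\int\rho_k(\la)\,\ck_{km}(\la,\mu)\overline{\ck_{km'}(\la,\mu')}\,d\la,\\
P_{mm'}:=\iint\frac{|\Gamma_{mm'}(\mu,\mu')|^2}{\rho_m(\mu)\rho_{m'}(\mu')}\,d\mu\,d\mu',\qquad\cpti^{(n)}_{c,b}:=\sum_{m,m'}P_{mm'}.
\end{gather*}
As in \cite{Deya}, it is part of the strategy that the norm of $\cl^{\sharp,(n)}$ on $\Zt^{c,b}$ is estimated through $\cpti^{(n)}_{c,b}$. The strategy thus needs a positive answer to each of the following questions, the third being specific to $\Zt^{c,b}$.

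\smallskip\noindent
\textbf{(P1)} Are the moments of the norm of $T^{(n)}$ bounded in $n$?

\smallskip\noindent
\textbf{(P2)} Are the moments of the operator norm of $\cl^{\circ,(n)}$ bounded in $n$?

\smallskip\noindent
\textbf{(P3)} Is the expectation of $\cpti^{(n)}_{c,b}$ bounded in $n$?

\subsection{Objective of the paper}

The main theorem of \cite{Deya} says that these requirements are incompatible in the scale $\Zt^{c,b}$ when $H\le\frac9{16}$, and in the scale $Z^{c,b}$ when $H\le\frac7{12}$. We reprove it, together with all the propositions in \cite[Section 2]{Deya}, from elementary facts on Fourier transforms and Wiener integrals.

The original proof, the only one we know of, works with Fourier kernels in time. For (P1) and (P2), it isolates a leading term, computes its asymptotics and bounds the remainders, with the help of seven auxiliary lemmas. Here the pairing with $\vp$ removes the operator $\ci$ from every lower bound. What remains is a variance, that is, the integral of a nonnegative function, which we restrict to a fixed compact set. No asymptotics or remainder estimates are needed for the divergences. Moreover, the interactions with the single mode $l=1$ suffice for the tree, and they give a sharper condition than the one in \cite{Deya}.

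\section{Main results}

\subsection{Problem (P1): the product tree}

\begin{proposition}\label{prop:tree}
Let $b,c\ge0$.

\smallskip\noindent
$(i)$ If $c<\frac12$, then $\sup_n\E\|T^{(n)}\|_{Z^{c,0}}^2<\infty$.

\smallskip\noindent
$(ii)$ If $b>\frac12$ and $b+c<2H-\frac12$, then $\sup_n\E\|T^{(n)}\|_{Z^{c,b}}^2<\infty$.

\smallskip\noindent
$(iii)$ If $b+c\ge2H-\frac12$, then $\E\|T^{(n)}\|_{Z^{c,b}}^2\to\infty$ as $n\to\infty$.
\end{proposition}

This contains \cite[Proposition 2.2]{Deya}, where $(ii)$ is proved for $c=0$ and $(iii)$ under the stronger assumption $b+\frac c2\ge2H-\frac12$. Taking $H=\frac12$ and $c=0$ in $(iii)$ gives the explosion for space-time white noise \cite[Proposition 2.8]{Deya}, now for every $b\ge\frac12$.

\subsection{Problem (P2): the resonant operator}

\begin{proposition}\label{prop:res}
Let $b\in(\frac12,1)$ and $0\le c\le\frac32-2H$. There are random functions $Y^{(n)}$ such that
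$$\sup_n\E\|Y^{(n)}\|_{Z^{c,b}}^q<\infty\ \text{ for all }q\ge2,\qquad\E\big\|\cl^{\circ,(n)}Y^{(n)}\big\|_{L^2(\R\times\T)}^2\gtrsim n.$$
Moreover, for $E=Z^{c,b}$ or $E=\Zt^{c,b}$, and for all $p\ge2$,
$$\E\big\|\cl^{\circ,(n)}\big\|_{E\to E}^p\gtrsim n^{p/2}.$$
\end{proposition}

This is \cite[Proposition 2.3]{Deya}, with the endpoints $c=\frac32-2H$ and $p=2$ added. The two propositions already yield the obstruction in the usual Bourgain scale.

\begin{corollary}\label{coro:Z}
Let $\frac12\le H\le\frac58$. For every $(c,b)\in[0,1)\times(\frac12,1)$, at least one of the following holds as $n\to\infty$:
$$\E\|T^{(n)}\|_{Z^{c,b}}^2\to\infty,\qquad\E\big\|\cl^{\circ,(n)}\big\|_{Z^{c,b}\to Z^{c,b}}^2\to\infty.$$
Hence the first-order strategy fails in the scale $\{Z^{c,b}\}$.
\end{corollary}

\begin{proof}
Otherwise, Propositions \ref{prop:tree}$(iii)$ and \ref{prop:res} give $\frac32-2H<c<2H-\frac12-b<2H-1$, which forces $H>\frac58$.
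\end{proof}

\subsection{Problem (P3): the non-resonant operator}

\begin{proposition}\label{prop:nonres}
Let $b\in(\frac12,1)$ and $c\ge b-\frac14$. Then, for every $n\ge1$, $\cpti^{(n)}_{c,b}=\infty$ almost surely.
\end{proposition}

This implies \cite[Proposition 2.6]{Deya}, which asserts that $\E\,\cpti^{(n)}_{c,b}\to\infty$. We can now deduce the final result of that paper, \cite[Corollary 2.7]{Deya}. As there, explosion is measured by moments.

\begin{corollary}\label{coro:Zt}
Let $\frac12\le H\le\frac9{16}$. For every $(c,b)\in[0,1)\times(\frac12,1)$, at least one of the following holds:
$$\E\|T^{(n)}\|_{\Zt^{c,b}}^2\to\infty,\qquad\E\big\|\cl^{\circ,(n)}\big\|_{\Zt^{c,b}\to\Zt^{c,b}}^2\to\infty,\qquad\cpti^{(n)}_{c,b}=\infty\ \text{ a.s.\ for all }n.$$
Hence the first-order strategy fails in the scale $\{\Zt^{c,b}\}$.
\end{corollary}

\begin{proof}
The norm of $\Zt^{c,b}$ dominates that of $Z^{0,b}$. If none of the assertions holds, the three propositions therefore give $\frac32-2H<c<b-\frac14<2H-\frac34$, which forces $H>\frac9{16}$.
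\end{proof}

\begin{remark}
Corollary \ref{coro:Z} extends \cite[Corollary 2.5]{Deya} from $\frac7{12}$ to the threshold $\frac58$ of \cite{DFT}. For the scale $\{Z^{c,b}\}$, this closes the gap pointed out in \cite[Remark 2.10]{Deya}. We do not settle the range $\frac9{16}<H\le\frac58$ in the scale $\{\Zt^{c,b}\}$. Like the original statements, both corollaries concern the strategy of Section \ref{subsec:strategy}; they do not assert that \eqref{nls} is ill-posed.
\end{remark}

Sections \ref{sec:tree}, \ref{sec:res} and \ref{sec:nonres} contain the proofs of the three propositions, in that order.

\section{Regularity of the product tree}\label{sec:tree}

\subsection{Covariance of the linear solution}

Let $W_k(f):=\int f(r)e^{-\imath k^2r}d\beta^{(k)}_r$, for $f$ bounded and supported in $[-2,2]$. The Fourier transform of the covariance of $\dot\beta^{(k)}$ is a positive multiple of $|\xi|^{1-2H}=|\xi|^{-a/2}$. Hence, for some $C_H>0$,
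\begin{equation}\label{cov}
\E\big[W_k(f)\overline{W_k(g)}\big]=\int\widehat f(\xi)\,\overline{\widehat g(\xi)}\,\nu_k(d\xi),\qquad\nu_k(d\xi):=\frac{C_H\,d\xi}{|\xi-k^2|^{a/2}}.
\end{equation}
Using $|\widehat f|\le2\|f\|_{L^2}$ where $|\xi-k^2|\le1$, and Plancherel's identity elsewhere, we get
\begin{equation}\label{white}
\E|W_k(f)|^2\lesssim\|f\|_{L^2}^2.
\end{equation}

\begin{lemma}\label{lem:cov}
$(i)$ For all $k\in\Z$ and $s,t\in\R$,
$$\E|\psi_k(t)|^2\lesssim\jb k^{-a},\qquad\E|\psi_k(t)-\psi_k(s)|^2\lesssim\jb k^{-a}|t-s|.$$
$(ii)$ Set $g_k:=\int\vp\,\psi_k$. For all integers $k\ne l$,
$$\E|g_k|^2\asymp\jb k^{-a},\qquad\E\Big|\int\vp\,\psi_k\overline{\psi_l}\Big|^2\gtrsim\jb k^{-a}\jb l^{-a}.$$
\end{lemma}

By $(i)$ and Kolmogorov's criterion, we may take the Gaussian processes $\psi_k$ to be continuous.

\begin{proof}
$(i)$ Let $-2\le s<t\le2$ and $f:=\chi\1_{[s,t]}$. We have $|\widehat f|\le t-s$ and, by integration by parts, $|\widehat f(\xi)|\lesssim\jb\xi^{-1}$. On the interval $J:=\{|\xi-k^2|\le\frac12\jb k^2\}$ one has $1+|\xi|\ge\frac12\jb k^2$, so that $|\widehat f|^2\lesssim(t-s)\jb k^{-2}$ there. Also $\nu_k(J)\lesssim\jb k^{2-a}$, while outside $J$ the density of $\nu_k$ is $\lesssim\jb k^{-a}$. Thus
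$$\E|W_k(f)|^2\lesssim(t-s)\jb k^{-2}\jb k^{2-a}+\jb k^{-a}\|f\|_{L^2}^2\lesssim\jb k^{-a}(t-s).$$
Both bounds follow, since the outer factor $\chi$ in \eqref{psi} is Lipschitz and supported in $[-2,2]$.

\smallskip\noindent
$(ii)$ For $t\in[0,1]$ we have $\psi_k(t)=-\imath W_k(\1_{[0,t]})$. Put $h_\xi(t):=\int_0^te^{-\imath\xi r}dr$. By \eqref{cov} and independence,
$$\E|g_k|^2=\int\Big|\int\vp\,h_\xi\Big|^2\nu_k(d\xi),\qquad\E\Big|\int\vp\,\psi_k\overline{\psi_l}\Big|^2=\iint\Big|\int\vp\,h_\xi\overline{h_\eta}\Big|^2\nu_k(d\xi)\nu_l(d\eta).$$
Restrict to $|\xi|,|\eta|\le1$, where the two densities are at least $C_H\jb k^{-a}$ and $C_H\jb l^{-a}$. The squared moduli are continuous functions which do not depend on $k,l$. They are positive at the origin, because $h_0(t)=t$. This proves both lower bounds. The upper bound on $\E|g_k|^2$ follows from $(i)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tree}}

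We may assume $b\le1$: this is automatic in $(ii)$, and in $(iii)$ the case $b>1$ follows from the case $b=1$. For $k,l\ne0$, set
$$T_{k,l}:=\ci\big(e_{2kl}\,\psi_{k+l}\overline{\psi_l}\big).$$
If $l\ne l'$, the two-element sets $\{l,k+l\}$ and $\{l',k+l'\}$ have different sums, so some index belongs to exactly one of them. Since the $\psi_m$ are independent and centered, $T_{k,l}$ and $T_{k,l'}$ are uncorrelated. Consequently, as $n\to\infty$,
$$\E\|T^{(n)}\|_{Z^{c,b}}^2\ \nearrow\ \Sigma_{c,b}:=\sum_{k,l\ne0}\jb k^{2c}\,\E\|T_{k,l}\|_b^2.$$
The terms of this series are estimated in Lemmas \ref{lem:test} and \ref{lem:upper} below.

\smallskip\noindent
\emph{Item $(i)$.} By \eqref{up0}, $\Sigma_{c,0}\lesssim\sum_{k,l\ne0}|k|^{2c-2}|l|^{-2}$, which is finite for $c<\frac12$.

\smallskip\noindent
\emph{Item $(ii)$.} The assumptions imply $c<\frac12$ and $\gamma:=2-2b-2c>1-a>0$. The first term in \eqref{upb} is summed as in $(i)$, and so
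$$\Sigma_{c,b}\lesssim1+\sum_{l\ne0}|l|^{-\gamma-a}\sum_{k\ne0}|k|^{-\gamma}\jb{k+l}^{-a}.$$
This is finite, because $|k|^{-\gamma}\jb{k+l}^{-a}\le|k|^{-\gamma-a}+\jb{k+l}^{-\gamma-a}$ and $\gamma+a>1$.

\smallskip\noindent
\emph{Item $(iii)$.} Keep only the terms with $l=1$ and $k\ge1$. By Lemma \ref{lem:test} and Lemma \ref{lem:cov}$(ii)$,
$$\Sigma_{c,b}\gtrsim\sum_{k\ge1}k^{2c+2b-2}\,\E\Big|\int\vp\,\psi_{k+1}\overline{\psi_1}\Big|^2\gtrsim\sum_{k\ge1}k^{2c+2b-4H}.$$
The last series diverges when $b+c\ge2H-\frac12$. \qed

\subsection{Auxiliary lemmas}

The first lemma is deterministic, and it is used for all three divergences.

\begin{lemma}\label{lem:test}
For $0\le b\le1$, $\theta\in\R$ and every continuous function $f$,
$$\|\ci(e_\theta f)\|_b\gtrsim\jb\theta^{b-1}\Big|\int\vp f\Big|.$$
\end{lemma}

\begin{proof}
The function $F:=\ci(e_\theta f)$ satisfies $F'=-\imath e_\theta f$ on the support of $\vp$. By duality and \eqref{peetre},
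\[\Big|\int\vp f\Big|=\Big|\int F'\,e_{-\theta}\vp\Big|\lesssim\|F'\|_{b-1}\|e_{-\theta}\vp\|_{1-b}\lesssim\|F\|_b\,\jb\theta^{1-b}.\qedhere\]
\end{proof}

The second lemma serves only for items $(i)$ and $(ii)$ above, so the two corollaries do not depend on it. It rests on the familiar fact that $\ci$ gains one derivative in time (compare \cite{GTV}).

\begin{lemma}\label{lem:upper}
For $k,l\ne0$ and $\frac12<b<1$,
\begin{align}
\E\|T_{k,l}\|_0^2&\lesssim|kl|^{-2},\label{up0}\\
\E\|T_{k,l}\|_b^2&\lesssim|kl|^{-2}+|kl|^{2b-2}\jb l^{-a}\jb{k+l}^{-a}.\label{upb}
\end{align}
\end{lemma}

\begin{proof}
Put $\theta:=2kl$, $m:=k+l$ and $G(t):=\int_0^t\chi\,e_\theta\,\psi_m\overline{\psi_l}$, so that $T_{k,l}=-\imath\chi G$. For $t\in[0,2]$, inserting \eqref{psi} and exchanging the integrals gives
$$G(t)=\int_0^t\!\!\int_0^t\chi(r)\chi(r')\bigg(\int_{\max(r,r')}^t\chi^3e_\theta\bigg)e^{-\imath m^2r}e^{\imath l^2r'}\,d\beta^{(m)}_r\,d\beta^{(l)}_{r'}.$$
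The integral in parentheses is $O(|\theta|^{-1})$, by integration by parts. The two noises are independent, so we may apply \eqref{white} first in $r$, conditionally on $\beta^{(l)}$, and then in $r'$. This gives $\E|G(t)|^2\lesssim\theta^{-2}$. The case $t\in[-2,0]$ is symmetric. Hence
\begin{equation}\label{G}
\E\|G\|_{L^2(-2,2)}^2\lesssim\theta^{-2},
\end{equation}
which proves \eqref{up0}.

Next, $\imath T_{k,l}'=\chi'G+e_\theta U$ with $U:=\chi^2\psi_m\overline{\psi_l}$. By \eqref{peetre},
\begin{equation}\label{deriv}
\|T_{k,l}\|_b^2=\|T_{k,l}\|_{b-1}^2+\|T_{k,l}'\|_{b-1}^2\lesssim\|G\|_{L^2(-2,2)}^2+|\theta|^{2b-2}\|U\|_{1-b}^2.
\end{equation}
Set $\sigma:=\jb l^{-a}\jb m^{-a}$. Independence and Lemma \ref{lem:cov}$(i)$ give $\E|U(t)|^2\lesssim\sigma$ and $\E|U(t+h)-U(t)|^2\lesssim\sigma|h|$. Since $U$ is supported in $[-2,2]$, the usual description of Sobolev norms by differences yields
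$$\E\|U\|_{1-b}^2\lesssim\E\|U\|_{L^2}^2+\int_{-1}^1\frac{\E\|U(\cdot+h)-U\|_{L^2}^2}{|h|^{3-2b}}\,dh\lesssim\sigma+\sigma\int_{-1}^1|h|^{2b-2}dh\lesssim\sigma,$$
as $b>\frac12$. Together with \eqref{G} and \eqref{deriv}, this proves \eqref{upb}.
\end{proof}

\section{Proof of Proposition \ref{prop:res}}\label{sec:res}

As in \cite{Deya}, we correlate the input with $\psi$, with weights $\jb l^{a-1}$, and look at the zero mode of the output (see also \cite{Liu} on the role of this mode). The simplification is to take an input which is constant on the support of $\vp$. With $g_l$ as in Lemma \ref{lem:cov}, set
$$Y^{(n)}_l(t):=\frac{\1_{\{\jb l\le2^n\}}}{\sqrt n}\,\jb l^{a-1}g_l\,\chi(t),\qquad S_n:=\sum_{\jb l\le2^n}\jb l^{a-1}|g_l|^2.$$
The $g_l$ are centered Gaussian variables with $\E|g_l|^2\asymp\jb l^{-a}$, and $\sum_{\jb l\le2^n}\jb l^{-1}\asymp n$. Using Minkowski's inequality for the upper bound, we get
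\begin{equation}\label{Sn}
\E S_n\gtrsim n,\qquad\big(\E S_n^q\big)^{1/q}\lesssim n\quad(q\ge1).
\end{equation}

The assumption on $c$ reads $2c+a-1\le0$. Therefore
\begin{equation}\label{in}
\|Y^{(n)}\|_{Z^{c,b}}^2=\frac{\|\chi\|_b^2}n\sum_{\jb l\le2^n}\jb l^{2c+2a-2}|g_l|^2\lesssim\frac{S_n}n.
\end{equation}
The zero mode of $\cl^{\circ,(n)}Y^{(n)}$ is $\ci\big(\sum_lY^{(n)}_l\overline{\psi_l}\big)$. Lemma \ref{lem:test}, with both parameters equal to $0$, gives
\begin{equation}\label{out}
\big\|\cl^{\circ,(n)}Y^{(n)}\big\|_{L^2(\R\times\T)}^2\gtrsim\Big|\sum_l\int\vp\,Y^{(n)}_l\overline{\psi_l}\Big|^2=\frac{S_n^2}n.
\end{equation}
The two assertions about $Y^{(n)}$ follow from \eqref{Sn}--\eqref{out}.

Finally, both choices of $E$ satisfy $\|z\|_{L^2(\R\times\T)}\lesssim\|z\|_E\lesssim\|z\|_{Z^{c,b}}$. Comparing \eqref{out} with \eqref{in} gives $\|\cl^{\circ,(n)}\|_{E\to E}^2\gtrsim S_n$, and we conclude by \eqref{Sn} and Jensen's inequality. \qed

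\section{Proof of Proposition \ref{prop:nonres}}\label{sec:nonres}

The divergence comes from the interaction identified in \cite[Section 5]{Deya}: a noise mode with $|l|=1$ meets an input whose time frequency cancels the phase $2kl$. We do not compute the covariance of the kernel. Instead, we turn the Cauchy--Schwarz estimate which motivates $\cpti^{(n)}_{c,b}$ in \cite[Appendix C]{Deya} into a lower bound, one spatial frequency at a time.

Fix $n\ge1$ and a realization of the noise. Let $z$ have a single nonzero mode $z_m$, in the Schwartz class. Then
\begin{equation}\label{CS}
\big\|\cl^{\sharp,(n)}z\big\|_{\Zt^{c,b}}^2=\iint\Gamma_{mm}(\mu,\mu')\,\widehat{z_m}(\mu)\overline{\widehat{z_m}(\mu')}\,d\mu\,d\mu'\le P_{mm}^{1/2}\,\|z\|_{\Zt^{c,b}}^2.
\end{equation}
Fubini's theorem applies because $\widehat{z_m}$ is integrable and $\Gamma_{mm}(\mu,\mu)$ is bounded in $\mu$. Indeed, only finitely many $k$ contribute to $\Gamma_{mm}$, and $\|\ci f\|_b\le\|\ci f\|_1\lesssim\sup|f|$.

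For $j\ge1$, let $z^j$ have the single nonzero mode $z^j_{j+1}:=e_{-2j}\chi$. By \eqref{peetre},
$$\|z^j\|_{\Zt^{c,b}}\lesssim j^c+j^b.$$
Only $l=1$ contributes to the $j$-th mode of $\cl^{\sharp,(n)}z^j$, and $\psi_1^{(n)}=\psi_1$. That mode is thus $\ci(\chi\overline{\psi_1})$, whatever the value of $j$. By Lemma \ref{lem:test},
$$\big\|\cl^{\sharp,(n)}z^j\big\|_{\Zt^{c,b}}\ge j^c\,\big\|\ci(\chi\overline{\psi_1})\big\|_0\gtrsim j^c|g_1|.$$
Applying \eqref{CS} to each $z^j$, we obtain
$$\cpti^{(n)}_{c,b}\ge\sum_{j\ge1}P_{j+1,j+1}\gtrsim|g_1|^4\sum_{j\ge1}\min\big(1,j^{-4(b-c)}\big).$$
The series diverges, since $b-c\le\frac14$. By Lemma \ref{lem:cov}$(ii)$, the Gaussian variable $g_1$ has positive variance, so it is almost surely nonzero. \qed

\end{document}
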